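\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assE}{Assumption (E)}
\newtheorem*{assM}{Assumption (M)}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\intr}{\operatorname{int}}

\title{When is the propagation of chaos uniform in time\\ for a Moran model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform in time propagation of chaos is known for the multi-allelic Moran model when selection is additive, so that the limit is a Feynman--Kac flow. We treat arbitrary pairwise selection. On a countable type space, uniform exponential ergodicity of the limit alone gives the rate $N^{-1/2}$ at all times, and on a finite space it is also necessary. We then prove two exact criteria for finite spaces. A mutation generator gives uniform propagation of chaos for every selection kernel if and only if its rows satisfy an explicit two-point inequality. A selection kernel gives it for every genotype space and every mutation generator if and only if it is additive. Every non-additive kernel is in fact universal: with suitable mutation rates, the population simulates any prescribed smooth dynamics on a ball, for times exponentially long in $N$. In particular, the exponential dependence on time in the general bound of Cloez and Corujo cannot be removed.
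\end{abstract}

\section{Introduction and main results}

We consider $N$ individuals, each carrying a type in a countable set $E$ with at least two elements. Each individual mutates according to an irreducible, non-explosive Markov generator $Q$. In addition, for every ordered pair of individuals, of types $x$ and $y$, the first is replaced by a copy of the second at rate $V(x,y)/N$. The \emph{selection kernel} $V\ge0$ is bounded, with supremum $\|V\|$. If $\eta(x)$ counts the individuals of type $x$, the configuration jumps from $\eta$ to $\eta-\mathbf e_x+\mathbf e_y$ at rate
\[
\eta(x)\Big(Q_{x,y}+\frac{\eta(y)}{N}V(x,y)\Big).
\]
This is the multi-allelic Moran model studied by Cloez and Corujo \cite{CC}. Its empirical distribution $m_t=\eta_t/N$ lies in the set $\M(E)$ of probability measures on $E$, which we equip with the $\ell^1$ norm $\|\cdot\|$.

Put
\[
A(x,y)=V(y,x)-V(x,y),\qquad \A(\mu)(x)=\mu(x)\sum_{y}A(x,y)\mu(y).
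\]
As $N\to\infty$, the process $m_t$ follows the solution $\mu_t=\Phi_t(\mu_0)$ of
\begin{equation}\label{eq:mf}
\partial_t\mu_t=G(\mu_t):=\mu_tQ+\A(\mu_t).
\end{equation}
For unbounded $Q$ this means $\mu_t=\mu_0P_t+\int_0^t\A(\mu_s)P_{t-s}\,ds$, where $(P_t)$ is the semigroup of $Q$. We call $V$ \emph{additive} if $A(x,y)=\Lambda(x)-\Lambda(y)$ for some function $\Lambda$. Up to sign conventions, this is Assumption (C1) of \cite{CC}, and it includes the Fleming--Viot particle system with bounded killing. In the additive case, $\Phi_t$ is the normalisation of the linear semigroup generated by $Q+\Lambda$.

Two bounds on the $\mathbb L^p$ error are proved in \cite{CC}. The first covers general kernels, and all kernels when $E$ is finite. It is of order $\sqrt{1+T}\,e^{\beta T}/\sqrt N$ on $[0,T]$ \cite[Thm.~1.3]{CC}, and the authors suggest that a factor of order $T$ might suffice \cite[\S1.3]{CC}. The second covers additive kernels with a uniformly ergodic flow, and is of order $1/\sqrt N$ at all times \cite[Thm.~1.5]{CC}. The related time-uniform theory, from \cite{Rousset,AGJ} to the recent works \cite{CCJS,DMG}, also concerns Feynman--Kac flows. Our aim is to decide whether additivity is a convenience of the proofs or a real boundary.

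\subsection*{Structure of the paper}
Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:ex} gives examples, and Section \ref{sec:final} describes what remains open. The proofs occupy Section \ref{sec:proofs}, except for two lemmas proved in the appendices.

\subsection{Main results}\label{sec:main}

\subsubsection{Uniform in time propagation of chaos without additivity}

The following hypothesis is Assumption (C2) of \cite{CC}, written for the flow \eqref{eq:mf}.

\begin{assE}[Uniform exponential ergodicity]
There are $\mu_\infty\in\M(E)$ and $C,\gamma>0$ such that $\|\Phi_t(\mu)-\mu_\infty\|\le Ce^{-\gamma t}$ for all $\mu\in\M(E)$ and $t\ge0$.
\end{assE}

\begin{theorem}[General selection]\label{thm:general}
Suppose that {\rm (E)} holds, that the initial types are independent, and let $\mu_0=\E[m_0]$. For every $p\ge1$ there is $C_p$, independent of $N$ and of the initial laws, such that
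\begin{equation}\label{eq:rate}
\sup_{t\ge0}\ \sup_{|\phi|\le1}\E\big[|m_t(\phi)-\mu_t(\phi)|^p\big]^{1/p}\le\frac{C_p}{\sqrt N}.
\end{equation}
Moreover $\sup_t\|\E[m_t]-\mu_t\|\le C/N$. Conversely, if $E$ is finite and \eqref{eq:rate} holds with $p=3$ for i.i.d.\ initial types of every law, then {\rm (E)} holds.
\end{theorem}

Deducing time-uniform estimates from the decay of the derivatives of the limiting flow is a known method \cite{MM,DT}; for finite state spaces see \cite{Ying,Gast}. Here that decay is derived from (E), and neither the number of types nor the mutation rates need be bounded.

By Theorem \ref{thm:general}, the question is one about the stability of \eqref{eq:mf}. From now on $E$ is finite, unless stated otherwise. We use two notions, both for i.i.d.\ initial types of law $\mu_0$. The first is the weakest form of uniform in time propagation of chaos:
\begin{equation}\tag{U}
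\lim_{N\to\infty}\ \sup_{t\ge0}\E\|m_t-\mu_t\|=0\quad\text{for every }\mu_0\in\M(E).
\end{equation}
Second, we say that \emph{the error grows exponentially} if there are $c,\lambda>0$ such that
\[
\sup_{\mu_0}\ \liminf_{N\to\infty}\sqrt N\,\E\|m_t-\mu_t\|\ge ce^{\lambda t}\quad\text{for all }t\ge0.
\]

\subsubsection{Mutation rates that suit every selection kernel}

\begin{assM}[Two-point inequality]
For all $x\ne y$ in $E$ and all $s\in(0,1)$, with the convention $0/0=0$,
\[
\sum_{z\ne x,y}\frac{(Q_{x,z}-Q_{y,z})^2}{sQ_{x,z}+(1-s)Q_{y,z}}\le\frac{4Q_{x,y}}{(1-s)^2}+\frac{4Q_{y,x}}{s^2}.
\]
\end{assM}

\begin{theorem}[Exact criterion on the mutation rates]\label{thm:mut}
For an irreducible generator $Q$ on a finite set, the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ satisfies {\rm (M)};
\item[(b)] for every $V$, the bound \eqref{eq:rate} holds for all $p$;
\item[(c)] for every $V$, property {\rm (U)} holds;
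\item[(d)] for every $V$, equation \eqref{eq:mf} has only one equilibrium.
\end{itemize}
If {\rm (M)} fails, there is a kernel $V$ for which the error grows exponentially.
\end{theorem}

Condition (M) places no restriction on the strength of selection. Equation \eqref{eq:mf} is the replicator--mutator equation of the zero-sum game $A$. Relative entropy is the classical tool for such games \cite{AL,HS}, and parent-independent mutation is known to stabilise them \cite{ASI,BB}. The idea of choosing the selection so as to prescribe the linearisation is due to Akin \cite{Akin} and Hofbauer \cite{Hof}, who used symmetric payoffs. The new points are the exact condition and its necessity.

\subsubsection{Selection kernels that suit every mutation mechanism}

Now fix a kernel $V$ on a finite set $\mathcal P$ of phenotypes. A \emph{model over $V$} consists of a finite set $E$ of genotypes, a map $\mathrm{ph}:E\to\mathcal P$ and an irreducible generator $Q$ on $E$. Its selection kernel is $V(\mathrm{ph}(x),\mathrm{ph}(y))$.

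\begin{theorem}[Additivity is necessary]\label{thm:sel}
If $V$ is additive, every model over $V$ satisfies {\rm (E)} and hence \eqref{eq:rate}. If $V$ is not additive, then:
\begin{itemize}
\item[(a)] there is a model over $V$, with twelve genotypes, for which {\rm (U)} fails and whose total variation mixing time is at least $e^{cN}$ for large $N$, with $c>0$;
\item[(b)] there is a model over $V$ for which the error grows exponentially.
\end{itemize}
\end{theorem}

Thus no bound that is subexponential in $T$ can replace \cite[Thm.~1.3]{CC}, for any non-additive kernel. The reason is that these kernels put no constraint on the dynamics.

To state this precisely, let $\B\subset\R^d$ be a closed ball. Let $F$ be a smooth vector field on $\R^d$ with bounded derivative, pointing strictly inwards on $\partial\B$, and let $(Y_t)$ be its flow. A semiflow $\Phi$ on $\M(E)$ \emph{simulates $F$ with precision $\varepsilon$} if there are a time unit $\tau>0$, an observable $\xi:E\to\R^d$, a relatively open set $U\subset\M(E)$ and a smooth map $\iota:\intr\B\to U$ such that
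\begin{itemize}
\item[(S1)] $\Phi_\tau(\overline U)\subset U$;
\item[(S2)] $|\Phi_{s\tau}(\mu)(\xi)-Y_s(\mu(\xi))|<\varepsilon$ for all $\mu\in\overline U$ and $s\in[0,1]$;
\item[(S3)] $|\iota(y)(\xi)-y|<\varepsilon$ for all $y\in\intr\B$.
\end{itemize}
So the population mean of $\xi$ can be started near any point of $\B$, and it then follows $F$ for ever, with an error below $\varepsilon$ in each unit of time.

\begin{theorem}[Universality]\label{thm:univ}
Let $V$ be non-additive. For all $d$, $\B$, $F$ as above and every $\varepsilon>0$, there is a model over $V$ whose flow \eqref{eq:mf} simulates $F$ with precision $\varepsilon$. Moreover, there is $c>0$ such that, for large $N$ and any initial configuration with $m_0\in U$, with probability at least $1-e^{-cN}$,
\[
\big|m_{(k+s)\tau}(\xi)-Y_s(m_{k\tau}(\xi))\big|<\varepsilon\quad\text{for all integers }0\le k\le e^{cN}\text{ and all }s\in[0,1].
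\]
\end{theorem}

Realisation theorems are known for competitive systems \cite{Smale}, parabolic equations \cite{Pol}, Lotka--Volterra systems \cite{KV} and replicator equations \cite{AFP}. In the population models among these, the interaction is designed to fit the target. In Theorem \ref{thm:univ} the interaction is given in advance, is zero-sum, and is used on only three phenotypes. The freedom lies in the genotypes and their mutation rates.

The proof views a Feynman--Kac flow with time-dependent selection intensity as a filter with fading memory. Non-additivity makes this intensity depend on the state of the population, which closes a feedback loop. The principle that fading memory and feedback together yield arbitrary dynamics comes from systems theory \cite{BC,MJS}.

\subsection{Examples}\label{sec:ex}

\begin{example}[Pairwise comparison of fitnesses]
Suppose that phenotype $i$ has a constant fitness $f_i$ and that $V(i,j)=\psi(f_j-f_i)$ with $\psi$ continuous. This kernel is additive for all choices of the fitnesses exactly when $\psi(s)-\psi(-s)$ is linear, as for $\psi(s)=s^+$. The logistic rule $\psi(s)=1/(1+e^{-s})$ is non-additive as soon as three fitness levels are present. So is tournament selection, $V(i,j)=\mathbf 1_{\{f_j>f_i\}}$, which is used in \cite{ISW}. Under either rule, mutation and constant fitnesses can produce any dynamics in the sense of Theorem \ref{thm:univ}.
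\end{example}

\begin{example}[Nearly parent-independent mutation]
Assumption (M) holds if $Q_{x,y}$ depends only on $y$ for $x\neq y$, and in particular for two types. Each summand in (M) is at most $(Q_{x,z}-Q_{y,z})^+/s+(Q_{y,z}-Q_{x,z})^+/(1-s)$. Hence (M) holds more generally when
\[
\sum_{z\ne x,y}(Q_{x,z}-Q_{y,z})^+\le4Q_{y,x}\quad\text{for all }x\ne y.
\]
\end{example}

\begin{example}[Local mutation]
If $Q_{x,y}=Q_{y,x}=0$, then (M) forces $Q_{x,z}=Q_{y,z}$ for all other $z$. So (M) fails for a birth and death chain on $\{1,2,3\}$ with $Q_{1,2}\ne Q_{3,2}$, and for every birth and death chain with four or more states. For point mutations at a constant rate on $\{0,1\}^\ell$, it holds if and only if $\ell\le2$.
\end{example}

\begin{example}[Countably many types]
By Lemma \ref{lem:decay} below, (E) holds exactly when some $\Phi_t$ is a strict contraction of $\M(E)$. For fixed $Q$, this property survives uniformly small changes of $V$. Theorem \ref{thm:general} therefore covers small non-additive perturbations of every additive model satisfying (E), such as those of \cite[\S1.2]{CC}.
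\end{example}

\subsection{Final remarks}\label{sec:final}

Theorem \ref{thm:sel} lets several genotypes share a phenotype. We do not classify the kernels that satisfy (U) for all $Q$ when $\mathrm{ph}$ is required to be injective. Theorem \ref{thm:univ} produces pseudo-orbits of $F$, and we do not claim a conjugacy. Finally, unlike \cite{CC}, we do not let $V$ depend on the empirical distribution, and our initial types are independent. This only strengthens the negative results, but it restricts the positive ones.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Preliminary estimates}

All derivatives on $\M(E)$ are taken in directions belonging to $\ell^1_0$, the space of signed measures of total mass zero. The map $\A$ is bounded and quadratic on $\ell^1$. Hence $\Phi_t$ is smooth, and its first two derivatives are bounded uniformly on $\M(E)$ for $t$ in a bounded interval.

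Since $|A|\le\|V\|$, we have $\mu_t\ge e^{-\|V\|t}\mu_0P_t$. Thus $\mu_t$ is \emph{positive}, meaning that it charges every type, for $t>0$. For finite $E$, an equilibrium exists by Brouwer's theorem, and every equilibrium is positive.

\begin{lemma}[Bounded time intervals]\label{lem:step}
Let $E$ be countable, $T>0$ and $p\ge2$. There is $C=C(T,p,\|V\|)$ with the following property. For independent initial types, $\mu_0=\E[m_0]$, $t\le T$, and every real $C^2$ function $f$ on $\M(E)$ whose first two derivatives have norm at most one,
\[
|\E f(m_t)-f(\mu_t)|\le\frac CN,\qquad \E\big[|f(m_t)-f(\mu_t)|^p\big]^{1/p}\le\frac C{\sqrt N}.
\]
\end{lemma}

This lemma is proved in Appendix \ref{app:step}.

\begin{lemma}[Finite type spaces]\label{lem:finite}
Let $E$ be finite.
\begin{itemize}
\item[(a)] If {\rm (U)} holds, all solutions of \eqref{eq:mf} converge to the same equilibrium.
\item[(b)] If all solutions converge to $\mu_*$, and all eigenvalues of $DG(\mu_*)$ on $\ell^1_0$ have negative real part, then {\rm (E)} holds.
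\item[(c)] For i.i.d.\ initial types,
\[
\liminf_{N\to\infty}\sqrt N\,\E\|m_t-\mu_t\|\ge(\min_x\mu_0(x))^{1/2}\,\|D\Phi_t(\mu_0)\|.
\]
\item[(d)] For $T,r>0$ there is $c>0$ such that, for large $N$ and every initial configuration,
\[
\mathbb P\Big(\sup_{t\le T}\|m_t-\Phi_t(m_0)\|>r\Big)\le e^{-cN}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The particle system is a finite irreducible chain, so $\E[m_t]$ converges to a limit $\bar m_N$ that does not depend on $\mu_0$. By (U), $\limsup_t\|\mu_t-\bar m_N\|\to0$ as $N\to\infty$, for each $\mu_0$. Hence any two solutions satisfy $\|\mu_t-\mu'_s\|\to0$ as $s,t\to\infty$.

(b) The point $\mu_*$ has a forward invariant open neighbourhood on which convergence is uniformly exponential. By compactness, all solutions have entered it by a fixed time.

(c) Put $J=D\Phi_t(\mu_0)$. Lemma \ref{lem:step}, applied conditionally on $m_0$, and Taylor's formula give
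\[
\E[m_t\mid m_0]-\mu_t=J(m_0-\mu_0)+O\big(N^{-1}+\|m_0-\mu_0\|^2\big).
\]
Choose $\phi$ with $|\phi|\le1$ and a function $\psi$ such that $(Jh)(\phi)=h(\psi)$ on $\ell^1_0$ and $\osc\psi=2\|J\|$, where $\osc=\max-\min$. Then $\operatorname{Var}_{\mu_0}(\psi)\ge2\|J\|^2\min\mu_0$. By Jensen's inequality and the central limit theorem, the lower limit is at least $(2\operatorname{Var}_{\mu_0}(\psi)/\pi)^{1/2}$, which suffices.

(d) Each coordinate of $m_t-m_0-\int_0^tG(m_s)\,ds$ is a martingale with jumps of size at most $1/N$, occurring at total rate $O(N)$. Apply the exponential martingale inequality and Gr\"onwall's lemma, as in \cite{DN}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{lemma}[Decay of the derivatives]\label{lem:decay}
Let $E$ be countable. Under {\rm (E)} there are $C,\gamma'>0$ such that $\|D\Phi_t(\mu)\|+\|D^2\Phi_t(\mu)\|\le Ce^{-\gamma't}$ for all $\mu\in\M(E)$ and $t\ge0$.
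\end{lemma}

\begin{proof}
By continuity, $\mu_\infty$ is an equilibrium. Let $r$ be the spectral radius of $J=D\Phi_1(\mu_\infty)$ on $\ell^1_0$, and suppose that $r\ge1$. Fix $r_1>r$ with $(r/r_1)^2>e^{-\gamma}$. Then $r^k\le\|J^k\|\le Cr_1^k$ for all $k$.

Every element of $\ell^1_0$ of norm two is a difference of probability measures. So for each $n$ there is $\nu\in\M(E)$ with $\|J^n(\nu-\mu_\infty)\|\ge r^n/2$. For $s\in(0,1)$ put
\[
h_k=\Phi_k\big(\mu_\infty+s(\nu-\mu_\infty)\big)-\mu_\infty,
\]
so that $h_{k+1}=Jh_k+O(\|h_k\|^2)$. If $sr_1^n$ is smaller than a suitable constant, induction on $k\le n$ gives $\|h_k\|\le3Csr_1^k$ and
\[
\|h_k-J^kh_0\|\le C'\sum_{j<k}r_1^{k-1-j}(sr_1^j)^2\le C''s^2r_1^{2k}.
\]
Take $s=c(r/r_1^2)^n$ with $c>0$ small. Then $\|h_n\|\ge(c/2-C''c^2)(r/r_1)^{2n}$, which contradicts (E) for large $n$.

Hence $r<1$. Choose $k$ with $\|J^k\|\le1/4$. Then $\|D\Phi_k\|\le1/2$ near $\mu_\infty$, and by (E) all solutions stay in that neighbourhood after a fixed time. The chain rule now gives the bound on $D\Phi_t$. It also gives
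\[
D^2\Phi_n(\mu_0)=\sum_{j<n}D\Phi_{n-j-1}(\mu_{j+1})\,D^2\Phi_1(\mu_j)\big[D\Phi_j(\mu_0)\,\cdot\,,D\Phi_j(\mu_0)\,\cdot\,\big],
\]
whose norm is at most $C\sum_{j<n}e^{-\gamma'(n-j)}e^{-2\gamma'j}\le C'e^{-\gamma'n}$. Non-integer times follow by one more composition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $t$ and $|\phi|\le1$. Put $n=\max(1,\lceil t\rceil)$, $t_k=\min(k,t)$ and $f_k(\mu)=\Phi_{t-t_k}(\mu)(\phi)$. Then
\[
m_t(\phi)-\mu_t(\phi)=\big[f_1(m_{t_1})-f_1(\mu_{t_1})\big]+\sum_{k=2}^n\big[f_k(m_{t_k})-f_k(\Phi_{t_k-t_{k-1}}(m_{t_{k-1}}))\big].
\]
Apply Lemmas \ref{lem:step} and \ref{lem:decay}, conditionally on the configuration at time $t_{k-1}$ when $k\ge2$. The $k$-th bracket has $\mathbb L^p$ norm at most $Ce^{-\gamma'(t-t_k)}/\sqrt N$, and its mean has modulus at most $Ce^{-\gamma'(t-t_k)}/N$. Summing over $k$ proves both bounds.

For the converse, (U) holds, so all solutions converge to a positive equilibrium $\mu_*$. Suppose that $DG(\mu_*)$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$. There is a non-constant complex function $\psi$ with $(DG(\mu_*)h)(\psi)=\lambda h(\psi)$ on $\ell^1_0$. Start from $\mu_0=\mu_*$ and put $X_t=(m_t-\mu_*)(\psi)$. The drift of $|X_t|^2$ is at least
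\[
2\operatorname{Re}\big(\overline{X_t}\,G(m_t)(\psi)\big)+\frac1N\sum_{x\ne y}m_t(x)Q_{x,y}|\psi(y)-\psi(x)|^2
\ge-C\|m_t-\mu_*\|^3+\frac{c-C\|m_t-\mu_*\|}{N},
\]
where $c>0$ by irreducibility. By \eqref{eq:rate} with $p=3$, we get $\frac d{dt}\E|X_t|^2\ge c/N-CN^{-3/2}$ for all $t$. This is impossible for large $N$, since $X_t$ is bounded. Lemma \ref{lem:finite}(b) concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mut}}

We identify measures with vectors, and write $u\cdot v$ for the Euclidean product. For positive $\mu$ let $B(\mu)(x)=(\mu Q)(x)/\mu(x)$. Then
\[
G(\mu)=\mu\,(B(\mu)+A\mu)\ \text{ coordinatewise},\qquad \mu\cdot B(\mu)=0.
\]
For any $\mu\in\M(E)$ and any function $f$, define
\[
\D(\mu,f)=\mu(Qf^2-fQf)=\sum_{x\ne z}\mu(x)Q_{x,z}f(z)\big(f(z)-f(x)\big).
\]
Differentiating $B$ gives, for positive $\mu$ and $h=\mu f$,
\begin{equation}\label{eq:DB}
h\cdot DB(\mu)h=h(Qf)-(\mu Q)(f^2)=-\D(\mu,f).
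\end{equation}

\begin{lemma}[Reduction to two points]\label{lem:two}
Assumption {\rm (M)} holds if and only if $\D(\mu,f)\ge0$ whenever $\mu(f)=0$. In that case the inequality is strict when $\mu$ is positive and $f\ne0$.
\end{lemma}

\begin{proof}
For fixed $f$, the function $\D(\cdot,f)$ is linear on the polytope $\Pi_f=\{\nu\in\M(E):\nu(f)=0\}$. The vertices of $\Pi_f$ are of two kinds. The first are the masses $\delta_x$ with $f(x)=0$, for which $\D(\delta_x,f)=\sum_{z\neq x}Q_{x,z}f(z)^2\ge0$. The second are measures $\nu=s\delta_x+(1-s)\delta_y$ with $f(x)>0>f(y)$. After scaling, $f(x)=1/s$ and $f(y)=-1/(1-s)$, and then
\begin{equation}\label{eq:vertex}
\D(\nu,f)=\frac{Q_{x,y}}{(1-s)^2}+\frac{Q_{y,x}}{s^2}+\sum_{z\ne x,y}\Big[\big(sQ_{x,z}+(1-s)Q_{y,z}\big)f(z)^2-(Q_{x,z}-Q_{y,z})f(z)\Big].
\end{equation}
The values $f(z)$, $z\ne x,y$, are free. Minimising over them gives exactly (M).

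Now assume (M), and suppose that $\D(\mu,f)=0$ with $\mu$ positive, $f\ne0$ and $\mu(f)=0$. Then $f$ takes both signs. Since $\mu$ is in the relative interior of $\Pi_f$, the nonnegative linear function $\D(\cdot,f)$ vanishes on all of $\Pi_f$.

Let $z$ maximise $f$. If $f$ is positive at some other point, there is $\nu\in\Pi_f$ with support $E\setminus\{z\}$. Changing $f(z)$ preserves the constraint $\nu(f)=0$. But
\[
\frac{\partial\D(\nu,f)}{\partial f(z)}=\sum_{x\ne z}\nu(x)Q_{x,z}\big(2f(z)-f(x)\big)>0
\]
by irreducibility, so $\D(\nu,\cdot)$ can be made negative, a contradiction. Thus $f$ is positive at exactly one point and, likewise, negative at exactly one point.

If $f$ had zeros, irreducibility would give a zero $x$ with $\D(\delta_x,f)>0$. So $|E|=2$, and then \eqref{eq:vertex} is strictly positive. This is again a contradiction.
\end{proof}

\begin{lemma}[Prescribing the selection]\label{lem:ext}
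Let $W\subset\R^E$ be a subspace, and let $T:W\to\R^E$ be linear with $w\cdot Tw=0$ on $W$. There is a selection kernel whose matrix $A$ coincides with $T$ on $W$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a projection onto $W$, and define $A$ by
\[
u\cdot Av=u\cdot T\Pi v-v\cdot T\Pi u-\Pi u\cdot T\Pi v.
\]
By polarisation, $A$ is antisymmetric and extends $T$. Take $V(x,y)=A(y,x)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mut}]
Assume (M), fix $V$, and let $\mu_*$ be an equilibrium, so that $B(\mu_*)+A\mu_*=0$. Put $H(\mu)=\sum_x\mu_*(x)\log(\mu_*(x)/\mu(x))$. Consider a solution at a positive state $\mu=\mu_*+h$ with $h\ne0$. The antisymmetry of $A$, \eqref{eq:DB} and Lemma \ref{lem:two} give
\[
\frac{dH}{dt}=h\cdot(B(\mu)+A\mu)=h\cdot(B(\mu)-B(\mu_*))=-\int_0^1\D\Big(\mu_*+sh,\frac h{\mu_*+sh}\Big)ds<0.
\]
The sublevel sets of $H$ are compact sets of positive measures, so all solutions converge to $\mu_*$. Moreover, $(h/\mu_*)\cdot DG(\mu_*)h=-\D(\mu_*,h/\mu_*)<0$ for nonzero $h\in\ell^1_0$. Hence the eigenvalues of $DG(\mu_*)$ have negative real part. Lemma \ref{lem:finite}(b) and Theorem \ref{thm:general} give (b).

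Clearly (b) implies (c), and (c) implies (d) by Lemma \ref{lem:finite}(a).

Suppose now that (M) fails. By Lemma \ref{lem:two} and continuity, there are a positive $\mu$ and a function $f$ with $\mu(f)=0$ and $\D(\mu,f)<0$. Put $h=\mu f$ and $\mu^s=\mu+sh$, and consider
\[
\Delta(s)=(\mu^s-\mu)\cdot(B(\mu^s)-B(\mu))=-\mu\cdot B(\mu^s)-\mu^s\cdot B(\mu).
\]
By \eqref{eq:DB}, $\Delta(s)>0$ for small $s>0$. Let $s$ increase to the first value at which a coordinate of $\mu^s$ vanishes. By irreducibility, some coordinate of $B(\mu^s)$ tends to $+\infty$, while all coordinates are bounded below. Hence $\Delta(s)\to-\infty$.

So $\Delta(s)=0$ for some $s>0$ with $\mu^s$ positive. The linear map given by $T\mu=-B(\mu)$ and $T\mu^s=-B(\mu^s)$ then satisfies the hypothesis of Lemma \ref{lem:ext}. For the resulting kernel, both $\mu$ and $\mu^s$ are equilibria, and (d) fails.

Finally, put $\lambda=-\D(\mu,f)/\mu(f^2)>0$, and define instead
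\[
T\mu=-B(\mu),\qquad Th=\lambda f-DB(\mu)h.
\]
Then $\mu\cdot T\mu=0$, and $h\cdot Th=0$ by \eqref{eq:DB}. Differentiating $\mu\cdot B(\mu)=0$ in the direction $h$ gives $\mu\cdot Th+h\cdot T\mu=0$. Lemma \ref{lem:ext} yields a kernel with $G(\mu)=0$ and $DG(\mu)h=\lambda h$. Thus $\|D\Phi_t(\mu)\|\ge e^{\lambda t}$, and the error grows exponentially by Lemma \ref{lem:finite}(c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

Let $g(\sigma)=\sigma/(2-\sigma)$, an increasing bijection from $[-1,1]$ onto $[-1/3,1]$. A \emph{feedback flow} is the flow on $\M(E_1)$ of an equation
\begin{equation}\label{eq:fb}
\partial_tu(x)=(uR)(x)+g(u(a))\,u(x)\big(b(x)-u(b)\big),
\end{equation}
where $E_1$ is finite, $R$ is an irreducible generator, $a:E_1\to[-1,1]$ and $b:E_1\to\R$. The selection in \eqref{eq:fb} is additive, but its intensity depends on one statistic of the population. We show that feedback flows are universal, and then that every non-additive kernel reproduces them.

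\subsubsection{Feedback flows are universal}

After a translation we may assume that $\B\subset(0,\infty)^d$. We encode the coordinates of a point of $\B$ as the squared amplitudes of $d$ oscillators with different frequencies.

For $1\le j\le d$, put $\gamma_j=2\pi^2j^2$. Choose a smooth compactly supported function $H_j$ on $\R^d$ with $H_j(y)=\gamma_j+F_j(y)/(2y_j)$ on $\B$. For $w\in\mathbb C^d$ and an integer $L>2d$, set
\[
r(w)=(|w_j|^2)_{j\le d},\qquad S(w)=\sum_{k=1}^dH_k(r(w))(w_k+\bar w_k),\qquad\lambda_j=L^2(e^{2\pi ij/L}-1).
\]
Put $K=1+3\sup|S|$. Fix $D>2dK$ such that $D^2>2\sum_jy_j$ for all $y\in\B$. In this subsection, implicit constants depend only on $F$ and $\B$, through these choices.

\begin{lemma}[Averaging]\label{lem:avg}
Let $w:[0,1]\to\mathbb C^d$ be a $C^1$ path with $r(w(0))\in\B$. Suppose that $|w_j|\le D$ and $|w_j'-\lambda_jw_j-S(w)|\le\delta'\le1$ for all $j$. If $L$ is large, then
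\[
r(w(t))=Y_t\big(r(w(0))\big)+O(\delta'+1/L),\qquad t\in[0,1].
\]
\end{lemma}

This lemma is proved in Appendix \ref{app:avg}.

\begin{proposition}\label{prop:fb}
For every $\varepsilon>0$, some feedback flow simulates $F$ with precision $\varepsilon$.
\end{proposition}

\begin{proof}
\emph{Construction.} On $\mathbb Z/L\mathbb Z$, let $R^0$ be the generator that moves $k$ to $k+1$ at rate $L^2$. The characters $\chi_j(k)=e^{2\pi ijk/L}$ satisfy $R^0\chi_j=\lambda_j\chi_j$. Put $b^0=K\sum_{j\le d}(\chi_j+\bar\chi_j)$, so that $|b^0|\le D$.

Take $\delta\in(0,1)$ with $D\delta\sqrt L<1$, and $n=\lceil\delta^{-4}\rceil$. Let $E_1=(\mathbb Z/L\mathbb Z)^n$, and let $R$ move the $n$ coordinates independently according to $R^0$. Define
\begin{gather*}
b(x)=\delta\sum_{l=1}^nb^0(x_l),\qquad W_j(x)=\frac1{n\delta}\sum_{l=1}^n\chi_j(x_l),\\
a(x)=g^{-1}\big(S(W(x))/K\big),\qquad\xi_j(x)=\min(|W_j(x)|,D)^2.
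\end{gather*}

Write a probability measure on $\mathbb Z/L\mathbb Z$ as $p=(1+q)/L$. Let $\|q\|_2$ be the $\mathbb L^2$ norm for the uniform law, and put $w_j(p)=p(\chi_j)/\delta$. Let $\Omega$ be the open set of $p$ such that $\|q\|_2<D\delta$ and $r(w(p))\in\intr\B$. Its closure consists of positive measures. Finally, let
\[
U=\big\{u\in\M(E_1)\text{ positive}:\ \osc\log(u/p^{\otimes n})<\delta\text{ for some }p\in\Omega\big\}.
\]

\emph{Comparison with product measures.} Let $u_0\in\overline U$. By compactness, $\osc\log(u_0/p_0^{\otimes n})\le\delta$ for some $p_0\in\overline\Omega$. Let $u_t$ solve \eqref{eq:fb}, and put $\varsigma_t=g(u_t(a))$, so that $|\varsigma_t|\le1$. Regarding $\varsigma$ as given, let $p_t$ solve
\[
\partial_tp=pR^0+\delta\varsigma_t\,p\,(b^0-p(b^0)).
\]
Both $u_t$ and $p_t^{\otimes n}$ are normalised solutions of the linear equation with generator $R+\varsigma_tb$. Its propagator has positive entries for $t>0$. Up to a constant factor, each value of $u_t/p_t^{\otimes n}$ is therefore an average, with positive weights, of the values of $u_0/p_0^{\otimes n}$. Hence
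\begin{equation}\label{eq:osc}
\osc\log(u_t/p_t^{\otimes n})<\delta\quad\text{for }t>0.
\end{equation}

The nonzero eigenvalues of the normal operator $R^0$ have real part at most $-8$. So, while $\|q_t\|_2\le1$,
\[
\tfrac12\partial_t\|q_t\|_2^2\le-8\|q_t\|_2^2+4D\delta\|q_t\|_2 .
\]
This gives $\|q_t\|_2<D\delta$ for $t>0$. In particular $w=w(p_t)$ satisfies $|w_j|\le D$.

\emph{Closing the loop.} Under $p_t^{\otimes n}$, the vector $W$ has mean $w$, and each coordinate has variance at most $1/(n\delta^2)\le\delta^2$. Both $a$ and $\xi$ are bounded Lipschitz functions of $W$. Also $\|u_t-p_t^{\otimes n}\|=O(\delta)$ by \eqref{eq:osc}. Thus
\begin{equation}\label{eq:read}
K\varsigma_t=S(w)+O(\delta),\qquad u_t(\xi)=r(w)+O(\delta).
\end{equation}
Since $L>2d$, the uniform average of $b^0\chi_j$ equals $K$. Therefore
\[
w_j'=\lambda_jw_j+\varsigma_t\big(p_t(b^0\chi_j)-p_t(b^0)p_t(\chi_j)\big)=\lambda_jw_j+S(w)+O(\delta).
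\]
By Lemma \ref{lem:avg}, $r(w(p_t))=Y_t(r(w(p_0)))+O(\delta+1/L)$ on $[0,1]$.

Choose $L$ large and then $\delta$ small. With \eqref{eq:read}, the last estimate gives (S2) for $\tau=1$. As $Y_1(\B)$ is a compact subset of $\intr\B$, it also gives $p_1\in\Omega$. Then (S1) follows from \eqref{eq:osc}.

For $y\in\intr\B$, let $p^y$ correspond to $q=\delta\sum_j\sqrt{y_j}\,(\chi_j+\bar\chi_j)$. Then $w_j(p^y)=\sqrt{y_j}$ and $\|q\|_2^2=2\delta^2\sum_jy_j$, so $p^y\in\Omega$. By \eqref{eq:read}, the map $\iota(y)=(p^y)^{\otimes n}$ satisfies (S3).
\end{proof}

\subsubsection{Non-additive kernels reproduce feedback flows}

\begin{lemma}[Lifting a simulation]\label{lem:lift}
Let a semiflow $\Psi$ on $\M(E')$ simulate $F$ with precision $\varepsilon$ and time unit $\tau$. There is $\varepsilon'>0$ with the following property. Let $\Phi$ be a semiflow on $\M(E)$, let $\kappa:E\to E'$ be a map, let $\mathcal O\subset\M(E)$ be relatively open, and let $T>0$. Suppose that the image map $\kappa_*$ has an affine right inverse $\jmath:\M(E')\to\mathcal O$, that $\Phi_{T\tau}(\overline{\mathcal O})\subset\mathcal O$, and that
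\[
\|\kappa_*\Phi_{Tt}(\mu)-\Psi_t(\kappa_*\mu)\|\le\varepsilon'\quad\text{for }\mu\in\overline{\mathcal O},\ t\le\tau.
\]
Then $\Phi$ simulates $F$ with precision $\varepsilon$.
\end{lemma}

\begin{proof}
Use the time unit $T\tau$, the observable $\xi\circ\kappa$, the set $\mathcal O\cap\kappa_*^{-1}(U)$ and the map $\jmath\circ\iota$. By compactness, (S1) and (S2) hold for $\Psi$ with a positive margin, and this margin determines $\varepsilon'$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $V$ be non-additive. If a feedback flow on $\M(E_1)$ simulates $F$ with precision $\varepsilon$, then so does the flow of some model over $V$ with $6|E_1|$ genotypes.
\end{proposition}

\begin{proof}
\emph{Step 1: geometry of the kernel.} There are three phenotypes, say $1,2,3$, with
\[
A(1,2)+A(2,3)+A(3,1)\ne0,
\]
since otherwise $\Lambda=A(\cdot,i_0)$, for any fixed $i_0$, would show that $V$ is additive. On these phenotypes $A$ has rank two. So $A(i,j)=\det(z_i,z_j)$ for some $z_1,z_2,z_3\in\R^2$.

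The cyclic sum is twice the signed area of the triangle $z_1z_2z_3$, which is therefore nondegenerate. Apply a linear map of determinant one that sends a nonzero interior point to $(1,0)$. We may then assume that the interior of the triangle contains the square
\[
[1-\varrho,1+\varrho]\times[-\varrho,\varrho]\quad\text{for some }\varrho>0.
\]

\emph{Step 2: types with coordinates in the square.} Adding a constant to $b$ does not change \eqref{eq:fb}, so assume that $b>0$, and put $b_*=\max b$. Let $E_2$ contain two copies $x$ and $x'$ of each element of $E_1$. For small $\theta>0$, give them the coordinates
\[
(\alpha,\beta)(x)=\big(1+\theta a(x),\ \theta^2b(x)\big),\qquad(\alpha,\beta)(x')=(1,-\varrho),
\]
which lie in the square. Let $A_2$ be the antisymmetric matrix of the determinants of these points. Then $A_2\mu=\alpha\,\mu(\beta)-\beta\,\mu(\alpha)$. Let $Q_2$ be the irreducible generator with rates
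\[
x\to y:\ \theta^2R_{x,y},\qquad x\to x':\ 2\theta^3b(x),\qquad x'\to x:\ \varrho(1+2\theta).
\]
The type $x'$ acts as an amplifier. Its growth almost cancels its exit rate, so its abundance is very sensitive to $\mu(\alpha)$.

Write $u_x=\mu(x)$, $v_x=\mu(x')$, $|v|=\sum_xv_x$ and $\sigma=u(a)\in[-1,1]$. Then $\mu(\alpha)=1+\theta\sigma$ and $\bar\beta:=\mu(\beta)=\theta^2u(b)-\varrho|v|$. Equation \eqref{eq:mf} for $(Q_2,A_2)$ reads
\begin{align}
\dot v_x&=2\theta^3b(x)u_x-\theta\varrho(2-\sigma)v_x+\bar\beta v_x,\label{eq:v}\\
\dot u_x&=\theta^2(uR)_x-2\theta^3b(x)u_x+\varrho(1+2\theta)v_x+u_x\big[(1+\theta a(x))\bar\beta-\theta^2b(x)(1+\theta\sigma)\big].\label{eq:u}
\end{align}
For small $\theta$, \eqref{eq:v} gives $\frac d{dt}|v|\le2\theta^3b_*-\theta\varrho|v|/2$. So the flow maps the closure of
\[
\mathcal O=\{|v|<5\theta^2b_*/\varrho\}
\]
into $\mathcal O$ at all positive times. On $\overline{\mathcal O}$, the quantities $v$, $\bar\beta$, $\dot u$ and $\dot\sigma$ are $O(\theta^2)$. Here and in the rest of this step, the constants do not depend on $\theta$.

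Since $2/(2-\sigma)=1+g(\sigma)$, equation \eqref{eq:v} yields
\[
\varrho v_x=\theta^2(1+g(\sigma))b(x)u_x-\frac{\dot v_x}{\theta(2-\sigma)}+O(\theta^3).
\]
Insert this into $\bar\beta$ and into \eqref{eq:u} to obtain
\[
\dot u_x=\theta^2\big[(uR)_x+g(\sigma)u_x(b(x)-u(b))\big]-\frac{\dot v_x-u_x\sum_y\dot v_y}{\theta(2-\sigma)}+O(\theta^3).
\]
Integrate over $[0,t]$ with $t\le\tau/\theta^2$. The last term contributes $O(\theta)$. So does the middle term: after integration by parts, its boundary terms are $O(\theta^2/\theta)$ and its integrand is $O(\theta^4/\theta)$.

Let $\kappa$ send both $x$ and $x'$ to $x$, so that $\kappa_*\mu=u+O(\theta^2)$. By Gr\"onwall's lemma, $\kappa_*\mu_{t/\theta^2}$ stays within $O(\theta)$ of the solution of \eqref{eq:fb} for $t\le\tau$. A right inverse of $\kappa_*$ is obtained by taking $v=0$. By Lemma \ref{lem:lift}, the flow of $(Q_2,A_2)$ simulates $F$ with precision $\varepsilon$ for small $\theta$. Fix such a $\theta$.

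\emph{Step 3: mixtures of three phenotypes.} For $x\in E_2$, write $(\alpha,\beta)(x)=\sum_i\omega_x(i)z_i$, where $\omega_x$ is a positive probability vector. By bilinearity,
\[
\sum_{i,j}\omega_x(i)A(i,j)\omega_y(j)=A_2(x,y).
\]
Let $E=E_2\times\{1,2,3\}$ and $\mathrm{ph}(x,i)=i$. Let $Q$ move $(x,i)$ to $(y,i)$ at rate $Q_2(x,y)$, and to $(x,j)$ at rate $\Gamma\omega_x(j)$. This is a model over $V$ with $6|E_1|$ genotypes.

Let $\nu$ be the first marginal of $\mu$, and put $\zeta(x,i)=\mu(x,i)-\nu(x)\omega_x(i)$. With constants independent of $\Gamma$, equation \eqref{eq:mf} gives
\[
\dot\zeta=-\Gamma\zeta+O(1),\qquad\dot\nu(x)=(\nu Q_2)(x)+\nu(x)(A_2\nu)(x)+O(\|\zeta\|).
\]
Thus $\|\zeta_t\|\le2e^{-\Gamma t}+O(1/\Gamma)$. On bounded time intervals, and uniformly in $\mu_0$, the marginal $\nu_t$ therefore stays within $O(1/\Gamma)$ of the flow of $(Q_2,A_2)$. For large $\Gamma$, apply Lemma \ref{lem:lift} with $\mathcal O=\M(E)$ and $\jmath(\nu)(x,i)=\nu(x)\omega_x(i)$.
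\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The first assertion follows from Propositions \ref{prop:fb} and \ref{prop:real}. For the second, recall that (S1) and (S2) hold with a positive margin. By Lemma \ref{lem:finite}(d), there is $c>0$ such that, from any $m_0\in U$ and for large $N$, the following holds with probability at least $1-e^{-3cN}$: $m_\tau\in U$, and $|m_{s\tau}(\xi)-Y_s(m_0(\xi))|<\varepsilon$ for all $s\in[0,1]$. The Markov property and a union bound over $k\le e^{cN}$ finish the proof. This argument applies to every model whose flow simulates $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sel}}

If $V$ is additive, then $\Phi_t(\mu)$ is the normalisation of $\mu e^{t(Q+\Lambda\circ\mathrm{ph})}$. So (E) follows from the Perron--Frobenius theorem. Suppose from now on that $V$ is not additive.

\begin{proof}[Proof of (a)]
Take $E_1=\{1,2\}$, $R_{1,2}=R_{2,1}=1$, $a=(1,-1)$ and $b=(16,0)$. In the coordinate $y=u(a)\in[-1,1]$, equation \eqref{eq:fb} becomes
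\[
\dot y=F(y):=-2y+8g(y)(1-y^2).
\]
Extend $F$ smoothly to $\R$. With $\B=[-1,1]$, $\xi=a$ and $U=\M(E_1)$, this feedback flow simulates $F$ with any precision. We have $F(1/2)=1$ and $F(-1/2)=-1/5$. So, for some $\varepsilon\in(0,1/4)$,
\[
Y_1([1/2,1])\subset[1/2+\varepsilon,1],\qquad Y_1([-1,-1/2])\subset[-1,-1/2-\varepsilon].
\]
Proposition \ref{prop:real} gives a model with twelve genotypes that simulates $F$ with this precision, and its observable takes the values $\pm1$.

At all times $k\tau$, the mean of $\xi$ is at least $1/2$ for the solution started at $\iota(3/4)$. It is at most $-1/2$ for the solution started at $\iota(-3/4)$. By Lemma \ref{lem:finite}(a), (U) fails.

Now start two particle systems close to these points. By the proof of Theorem \ref{thm:univ}, they obey the same inequalities for all $k\le e^{cN}$, each with probability at least $1-e^{-cN}$. This gives the bound on the mixing time, after decreasing $c$.
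\end{proof}

\begin{proof}[Proof of (b)]
We simulate an Anosov flow. Let $M$ be the mapping torus of a hyperbolic automorphism of the two-torus, with eigenvalues $\varkappa>1$ and $1/\varkappa$. Let $X$ generate the suspension flow. The universal cover of $M$ is $\R^3$, where the flow is the translation in $x_3$ and the metric
\[
\varkappa^{2x_3}dx_1^2+\varkappa^{-2x_3}dx_2^2+dx_3^2
\]
descends to $M$. Embed $M$ in the interior of a ball $\B\subset\R^d$, and let $\Pi$ be the nearest-point projection onto $M$. Choose $F$, pointing inwards on $\partial\B$, such that $F(y)=X(\Pi y)-(y-\Pi y)$ near $M$. There, $\operatorname{dist}(Y_t(y),M)=e^{-t}\operatorname{dist}(y,M)$.

Take a model over $V$ that simulates $F$ with a small precision $\varepsilon$. For $z\in[0,1]$, let $y_z\in M$ be the image of $(z,0,0)$, and put
\[
y(z,t)=\Phi_{t\tau}(\iota(y_z))(\xi).
\]
By (S1)--(S3) and induction, $y(z,t)$ stays within $3\varepsilon$ of $M$. Lift $\Pi y(z,t)$ continuously to a point $x(z,t)\in\R^3$, with $x(z,0)$ at distance $O(\varepsilon)$ from $(z,0,0)$.

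By (S2), for integer $k$ and $s\in[0,1]$, the point $x(z,k+s)$ is at distance $O(\varepsilon)$ from $x(z,k)+(0,0,s)$. The constant depends only on $F$ and the embedding. For small $\varepsilon$ this gives
\[
x_3(z,k+1)\ge x_3(z,k)+\tfrac12,\qquad|x_1(z,k+1)-x_1(z,k)|\le C\varepsilon\varkappa^{-x_3(z,k)}.
\]
Summing, we obtain $x_3(z,k)\ge k/2-1$ and $|x_1(z,k)-z|\le1/4$. So the curve $z\mapsto x(z,k)$ has length at least $\varkappa^{k/2-1}/2$.

The maps $\Pi$, $\mu\mapsto\mu(\xi)$ and $z\mapsto\Phi_\tau(\iota(y_z))$ are Lipschitz. Hence $\|D\Phi_{(k-1)\tau}(\mu_0)\|\ge c\varkappa^{k/2}$ for some $\mu_0$ in $\Phi_\tau(\M(E))$, which is a compact set of positive measures. By the chain rule, a bound of the same exponential order holds at intermediate times. Lemma \ref{lem:finite}(c) shows that the error grows exponentially.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

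We build the system from independent random elements $\omega_1,\dots,\omega_N$. The element $\omega_i$ contains three things:
\begin{itemize}
\item the initial type of individual $i$;
\item a Poisson process of rate $\|V\|$, whose points carry marks $(j,\upsilon)$ uniform on $\{1,\dots,N\}\times[0,\|V\|]$;
\item for time $0$ and for each Poisson point, an independent copy of the mutation chain from every starting type.
\end{itemize}
At a point with mark $(j,\upsilon)$, individual $i$ adopts the type of $j$ if $\upsilon\le V(x_i,x_j)$, where $x_i$ and $x_j$ are the current types. It then follows the corresponding copy of the mutation chain until its next point.

Replace $\omega_i$ by an independent copy, and call $m_t^{(i)}$ the new empirical distribution. The individuals whose types differ in the two systems belong to a set $I_t$, defined as follows. Initially $I_0=\{i\}$, and an individual joins the set when one of its points is marked by a current member. This happens at total rate at most $\|V\||I_t|$. So $|I_t|$ is dominated by a Yule process, and
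\[
\E\|m_t-m_t^{(i)}\|^p\le C/N^p.
\]

The $\M(E)$-valued martingale $Z_i=\E[m_t\mid\omega_1,\dots,\omega_i]$ has increments $\E[m_t-m_t^{(i)}\mid\omega_1,\dots,\omega_i]$. Expand $f(Z_i)$ around $Z_{i-1}$. The linear term has mean zero, so
\begin{equation}\label{eq:taylor}
|\E f(m_t)-f(\E m_t)|\le\tfrac12\sum_{i=1}^N\E\|Z_i-Z_{i-1}\|^2\le C/N.
\end{equation}
Similarly, the Doob martingale of $f(m_t)$ has $N$ increments of $\mathbb L^p$ norm at most $C/N$. Burkholder's inequality bounds the $\mathbb L^p$ norm of $f(m_t)-\E f(m_t)$ by $C/\sqrt N$.

It remains to compare $\E m_t$ with $\mu_t$. Selection events have bounded rates, so variation of constants gives
\[
\E m_t=\mu_0P_t+\int_0^t\E[\A(m_s)]P_{t-s}\,ds.
\]
Applying \eqref{eq:taylor} to $\mu\mapsto\A(\mu)(\psi)$, for $|\psi|\le1$, gives $\|\E\A(m_s)-\A(\E m_s)\|\le C/N$. By Gr\"onwall's lemma, $\|\E m_t-\mu_t\|\le C/N$. The two bounds follow. \qed

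\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}

We have $\operatorname{Re}\lambda_j=-\gamma_j+O(L^{-2})$ and $\operatorname{Im}\lambda_j=2\pi jL+O(L^{-1})$. Put $\tilde F_j(y)=2(H_j(y)-\gamma_j)y_j$. This field is Lipschitz and equals $F$ on $\B$. Writing $r=r(w(t))$, we get
\begin{align*}
r_j'&=-2\gamma_jr_j+(w_j+\bar w_j)S(w)+O(\delta'+L^{-2})\\
&=\tilde F_j(r)+2\operatorname{Re}\Big(\sum_kH_k(r)w_jw_k+\sum_{k\ne j}H_k(r)w_j\bar w_k\Big)+O(\delta'+L^{-2}).
\end{align*}
In particular $r'=O(1)$.

Each product $\Theta=w_jw_k$, or $\Theta=w_j\bar w_k$ with $k\ne j$, satisfies $\Theta'=\lambda\Theta+O(1)$. Here $\lambda=\lambda_j+\lambda_k$ or $\lambda=\lambda_j+\bar\lambda_k$, and $|\lambda|\ge L$ for large $L$. Integration by parts gives, for $t\le1$,
\[
\int_0^tH_k(r)\Theta\,ds=\frac1\lambda\int_0^tH_k(r)\big(\Theta'+O(1)\big)ds=O(1/L).
\]
Thus $r(t)=r(0)+\int_0^t\tilde F(r)\,ds+O(\delta'+1/L)$. The orbit $Y_t(r(0))$ stays in $\B$, so it is also an orbit of $\tilde F$. Gr\"onwall's lemma concludes. \qed

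\end{document}
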